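\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[british]{babel}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand*{\defeq}{\mathrel{\vcentcolon=}}
\newcommand*{\Cst}{\mathrm C^*}
\newcommand*{\Cred}{\mathrm C^*_{\mathrm r}}
\newcommand*{\base}[1][H]{{#1}^{(0)}}
\newcommand*{\dd}{\,\mathrm d}
\newcommand*{\ip}[2]{\langle #1,#2\rangle}
\newcommand*{\Hils}{\mathcal H}
\newcommand*{\Ls}{\mathcal L}
\newcommand*{\Z}{\mathbb Z}

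\title[Measured bispaces and $\Cst$-correspondences]{Necessary and sufficient conditions for a groupoid bispace to give a $\Cst$-correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(G,\alpha)$ and $(H,\beta)$ be locally compact groupoids with Haar systems, not necessarily Hausdorff or second countable. Let $X$ be a $G$-$H$-bispace with a continuous family of measures that is quasi-invariant for both actions. We show that $C_c(X)$ completes to a $\Cst$-correspondence between the full groupoid $\Cst$-algebras as soon as the coefficient functions define elements of $\Cst(H,\beta)$. In particular, positivity is automatic. For an $H$-invariant family, this happens if and only if the inner products are uniformly integrable and the square root of the adjoining function is weakly continuous along the unit space of $H$. Thus the properness and continuity hypotheses in Holkar's theorem are replaced by conditions that are necessary and sufficient.
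\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A \emph{$\Cst$-correspondence} from $A$ to $B$ consists of a Hilbert $B$-module and a non-degenerate representation of $A$ on it by adjointable operators. Suppose that $A=\Cst(G)$ and $B=\Cst(H)$ are the full $\Cst$-algebras of locally compact groupoids with Haar systems $\alpha$ and $\beta$. Let $X$ be a $G$-$H$-bispace with a continuous family of measures $\lambda=\{\lambda_u\}_{u\in\base}$. Holkar~\cite{Hol} completes $C_c(X)$ to a correspondence from $A$ to $B$ under three hypotheses: $H$ acts properly, $\lambda$ is $H$-invariant, and the $\lambda_u$ are $G$-quasi-invariant with a continuous Radon--Nikodym derivative $\Delta$, the \emph{adjoining function}. Are properness, invariance and continuity needed? We show that they are not, and we find the conditions that take their place.

We assume only that $\lambda$ is quasi-invariant for $G$ and $H$, with Borel derivatives $\Delta$ and $D$. The inner product and the left action are then given by
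\begin{align*}
\ip fg(\eta)&=\int\overline{f(x)}\,g(x\eta)\,D(x,\eta)^{1/2}\dd\lambda_{r(\eta)}(x),\\
(\phi g)(x)&=\int\phi(\gamma)\,g(\gamma^{-1}x)\,\Delta(\gamma,x)^{1/2}\dd\alpha^{r(x)}(\gamma)
\end{align*}
for $f,g\in C_c(X)$ and $\phi\in C_c(G)$. Now $\ip fg$ need not lie in $C_c(H)$, nor $\phi g$ in $C_c(X)$. Every state of $\Cst(H)$ is a complex measure on $H$. We say that a function \emph{belongs to} $\Cst(H)$ if its integrals against the states converge absolutely and are the values of the states at one element of $\Cst(H)$. Theorem~\ref{thm:main} says that the formulae produce a $\Cst$-correspondence if and only if the functions $\ip fg$ and $\ip f{\phi g}$ belong to $\Cst(H)$. Positivity of the inner product, boundedness and non-degeneracy of the left action, and density of $C_c(X)$ all follow.

Theorem~\ref{thm:criterion} gives a criterion that involves no representations. For a probability measure $\mu$ on $\base$, let $\theta_\mu$ be the geometric mean of $\mu\circ\beta$ and its image under inversion. Put $N(\varphi)=\sup_\mu\int|\varphi|\dd\theta_\mu$; this is at most the $I$-norm. The following two conditions are always sufficient for a correspondence. When $\lambda$ is $H$-invariant, as in~\cite{Hol}, they are also necessary.
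\begin{enumerate}
\item[(I)] Each $\ip fg$ is a limit of functions in $C_c(H)$ for the seminorm $N$.
\item[(C)] Each function $u\mapsto\int\phi g\dd\lambda_u$ is continuous on $\base$.
\end{enumerate}
Properness implies (I), and continuity of $\Delta$ implies (C). For a family that is not invariant, (C) need not be necessary (Example~\ref{exa:oscillation}), and the exact condition is that of Theorem~\ref{thm:main}. If $H$ is a group, a single integrability condition is necessary and sufficient, whether $\lambda$ is invariant or not (Corollary~\ref{cor:group}). We make no Hausdorff or countability assumption on $G$, $H$ or $X$.

The construction of correspondences from bispaces goes back to the equivalence theorems in~\cite{MRW,Ren87}. One-sided versions are due to Macho Stadler and O'uchi~\cite{MO}, Tu~\cite{Tu}, Renault~\cite{Ren14} and Holkar~\cite{Hol}, and for groups to Clare~\cite{Clare}. All of these use a proper action, and the Radon--Nikodym derivatives in them are continuous. Buss, Holkar and Meyer remark in~\cite[Section~2]{BHM1}, for correspondences between spaces, that such derivatives should only have to be measurable along the fibres and continuous along the base, but they do not make this precise. Condition (C) does so for the adjoining function. The proof in~\cite{Hol} rests on Renault's disintegration theorem. Beyond the second countable case, that theorem is now known for Hausdorff groupoids~\cite{BHM1,BHM2} and for a class of \'etale groupoids~\cite{Nesh}. We do not use it.

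Hilbert modules defined by coefficients without compact support are well studied over \emph{reduced} crossed products; see~\cite{Rie,Mey,BE}. Over the full algebra, positivity is a real issue. For instance, let $a,b$ generate the free group. By~\cite{Kes}, the function $2\sqrt3\,\delta_e-\delta_a-\delta_{a^{-1}}-\delta_b-\delta_{b^{-1}}$ is a diagonal coefficient of the regular representation. It has finite support, and it is negative in the trivial representation. Accordingly, Goffeng, Mesland and \c{S}eng\"un~\cite{GMS} list membership in the group $\Cst$-algebra and positivity as separate assumptions. For the theta correspondence, positivity is the subject of work of Li~\cite{Li} and He~\cite{He}. We show that the first assumption implies the second for the representations that come from actions on measure spaces.

Several ideas below are borrowed. Proving positivity with a cut-off function is classical for proper actions (see~\cite{Clare}). So is the principle, which underlies Hopf's decomposition, that integrability forces an action to be dissipative. We combine the two by building a Borel cut-off function for each state. Lemma~\ref{lem:majorant} is a form of Herz's majorisation principle and of the bound by Hahn's $II$-norm~\cite{Hahn,Ren80}; its proof adapts the change of variables used in~\cite{BHM1}. Testing density in a Hilbert module state by state is the local--global principle of~\cite{KL}. The limit measures in Lemma~\ref{lem:smoothing} are suggested by the description of $C_c(H)$ in~\cite[Section~4]{Tu}.

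\smallskip
The article is organised as follows.

\paragraph{Section 1 (Preliminaries):} We fix conventions and study the states of a groupoid $\Cst$-algebra as measures.

\paragraph{Section 2 (Measured bispaces):} We treat the right action, then the left action, and prove Theorems~\ref{thm:main} and~\ref{thm:criterion}. We also decide when the correspondence descends to the reduced algebras.

\paragraph{Section 3 (Examples):} We give bispaces that the earlier constructions do not cover, and bispaces for which (I) or (C) fails.

\section{Preliminaries}

\subsection{Spaces and families of measures}\label{sec:measures}

As in~\cite{Hol}, \emph{compact} means quasi-compact and Hausdorff, and a space is locally compact if each point has a compact neighbourhood. All spaces are locally compact. We call a set \emph{bounded} if it lies in a quasi-compact set, and \emph{$\sigma$-bounded} if it is a countable union of bounded sets. A \emph{patch} is a bounded Hausdorff open set.

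The space $C_c(X)$ is spanned by the spaces $C_c(U)$ for the patches $U\subseteq X$, the functions being extended by zero. We write $C_c^+(X)$ for the finite sums of non-negative functions from the spaces $C_c(U)$. For every bounded set, some $w\in C_c^+(X)$ is at least $1$ on it. A function is called \emph{Borel} if it is Borel on every patch. The bounded Borel functions that vanish off a bounded set form the space $B_c(X)$. If $U$ and $V$ are patches and $Z$ is Hausdorff, then every function in $C_c(U\times_ZV)$ is a uniform limit of sums of \emph{elementary tensors} $f\otimes g$ with $f\in C_c(U)$, $g\in C_c(V)$, by the Stone--Weierstrass theorem.

A \emph{Radon measure} is finite on bounded Borel sets and inner regular for the compact subsets of patches. We write $m(F)=\int F\dd m$. By the Riesz theorem on each patch, Radon measures are the functionals on $C_c(X)$ that are positive on $C_c^+(X)$. Likewise, a functional $\omega$ that is continuous on each $C_c(U)$ in the inductive limit topology is a complex Radon measure, with a total variation $|\omega|$. An integrable function vanishes almost everywhere off a $\sigma$-bounded set. A continuous image of a finite Radon measure is Radon.

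Let $t\colon Z\to Z'$ be continuous. Radon measures $\kappa_z$ on the fibres of $t$ form a \emph{continuous family} if $\kappa(f)(z)\defeq\kappa_z(f)$ is continuous on $V$ whenever $U$ and $V$ are patches with $t(U)\subseteq V$ and $f\in C_c(U)$. Then $\kappa$ maps $C_c(Z)$ to $C_c(Z')$. We allow $\kappa_z=0$. Pull-backs and composites of continuous families are continuous. A Radon measure $m$ on $Z'$ lifts to a Radon measure $m\circ\kappa$ on $Z$. The indicator of an open subset of $U$ is the supremum of a directed set in $C_c(U)$. Together with the monotone class theorem, this shows that $\kappa(F)$ is Borel and $(m\circ\kappa)(F)=m(\kappa(F))$ for all Borel $F\ge0$ that vanish off a $\sigma$-bounded set. Hence an identity between iterated integrals that holds on $C_c(Z)$ holds for all such $F$. This is the form of Fubini's theorem that we use.

If Radon measures $m_0,m_1$ have densities $q_0,q_1$ with respect to $m$ on a patch, their \emph{geometric mean} $\sqrt{m_0m_1}$ is $\sqrt{q_0q_1}\,m$ there. It does not depend on $m$, and it commutes with lifting along a continuous family.

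\subsection{Groupoids and \texorpdfstring{$\Cst$}{C*}-algebras}

Throughout, $(G,\alpha)$ and $(H,\beta)$ are locally compact groupoids with Haar systems and Hausdorff unit spaces. The letters $r$ and $s$ denote range, source and momentum maps. Products of bounded sets are bounded, so every $\sigma$-bounded subset of $H$ lies in a $\sigma$-bounded open subgroupoid. Let $\beta_u$ be the image of $\beta^u$ under inversion. Put $\check\psi(\eta)=\psi(\eta^{-1})$, $\psi^*=\overline{\check\psi}$ and
\[
(\varphi*\psi)(\eta)=\int\varphi(\eta k)\psi(k^{-1})\dd\beta^{s(\eta)}(k),\qquad
\|\psi\|_I=\sup_u\max\{\beta^u(|\psi|),\beta_u(|\psi|)\}.
\]
The algebra $\Cst(H)=\Cst(H,\beta)$ is the completion of $C_c(H)$ for the $*$-representations that are contractive for $\|\cdot\|_I$. The formula $a\psi=(a\circ r)\psi$ makes $C_0(\base)$ act non-degenerately by multipliers on $\Cst(H)$. The regular representation $\pi_u$ acts on $L^2(\beta_u)$ by convolution, and
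\begin{equation}\label{eq:regular}
\omega_\eta(a)\defeq(\psi_1^**a*\psi_2)(\eta)=\bigl(\psi_1(\,\cdot\,\eta^{-1})\bigm|\pi_{s(\eta)}(a)\psi_2\bigr)
\end{equation}
for $a,\psi_1,\psi_2\in C_c(H)$. So for fixed $\psi_1,\psi_2$, the $\omega_\eta$ form a bounded set of functionals on $\Cst(H)$.

We need two standard tools. The first is the minimax theorem~\cite{Fan}. Let $\Theta$ be a compact convex set in a Hausdorff topological vector space and $\mathcal S$ a convex set. If a real function on $\Theta\times\mathcal S$ is continuous and affine in the first variable and convex in the second, then $\inf_{\mathcal S}\sup_\Theta=\sup_\Theta\inf_{\mathcal S}$. The second is the following lemma.

\begin{lemma}\label{lem:iteration}
Let a normed $*$-algebra act by a $*$-representation on a semi-inner product space with seminorm $p$. Suppose that for each vector $v$ there is $C_v$ with $p(av)\le C_v\|a\|$ for all $a$. Then $p(av)\le\|a\|\,p(v)$.
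\end{lemma}
\begin{proof}
Put $b=a^*a$. The Cauchy--Schwarz inequality gives $p(av)^2\le p(v)p(bv)$ and $p(b^nv)^2\le p(v)p(b^{2n}v)$. Therefore
\[
p(av)\le p(v)^{1-2^{-n-1}}p(b^{2^n}v)^{2^{-n-1}}\le p(v)^{1-2^{-n-1}}C_v^{2^{-n-1}}\|a\|.
\]
Let $n\to\infty$.
\end{proof}

\subsection{States as measures}

A bounded functional $\omega$ on $\Cst(H)$ restricts to a complex Radon measure on $H$, again denoted by $\omega$. The word \emph{positive} applied to a functional always refers to the $\Cst$-algebra. A state $\omega$ extends to the multipliers, and so gives a Radon probability measure $\mu_\omega$ on $\base$.

Let $\kappa$ be a continuous family of measures along $t\colon Z\to\base$, and let $W=\{(z,k)\in Z\times H:t(z)=s(k)\}$. For functions $\Xi,\Xi'$ on $W$ put
\[
Q(\Xi,\Xi')(\eta)=\iint\overline{\Xi(z,\eta k)}\,\Xi'(z,k)\dd\kappa_{s(k)}(z)\dd\beta^{s(\eta)}(k).
\]
If $\Xi,\Xi'\in B_c(W)$, then $Q(\Xi,\Xi')\in B_c(H)$.

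\begin{lemma}\label{lem:Q}
If $\omega$ is a positive functional on $\Cst(H)$, then $\omega(Q(\Xi,\Xi))\ge0$ for all $\Xi\in B_c(W)$.
\end{lemma}
\begin{proof}
The expression is additive over Borel partitions of $Z$. So we may assume that $\Xi$ vanishes off $E=U\times_{\base}(V_1\cup\dots\cup V_n)$ for patches $U\subseteq Z$ and $V_j\subseteq H$. First let $\Xi=\sum_ih_i\otimes\psi_i$ with $h_i\in C_c(U)$ and $\psi_i\in\sum_jC_c(V_j)$. The functions $a_{ij}=\kappa(\overline{h_i}h_j)$ form a positive matrix over $C_0(\base)$. Hence
\[
Q(\Xi,\Xi)=\sum_{i,j}(\check\psi_i)^**(a_{ij}\check\psi_j)\ge0\quad\text{in }\Cst(H).
\]
Next, the triples $(\eta,k,z)$ with $(z,\eta k),(z,k)\in E$ form a bounded set. Restrict $\dd\kappa_{s(k)}(z)\dd\beta^{s(\eta)}(k)\dd|\omega|(\eta)$ to this set, and let $m$ be the sum of its two images in $E$. This is a finite Radon measure, and $|\omega(Q(\Xi,\Xi'))|\le\|\Xi\|_{L^2(m)}\|\Xi'\|_{L^2(m)}$ for $\Xi,\Xi'$ vanishing off $E$. The sums considered first are dense in $L^2(m)$.
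\end{proof}

For a Radon probability measure $\mu$ on $\base$, put
\begin{equation}\label{eq:theta}
\nu=\int\beta^u\dd\mu(u),\qquad\nu^{-1}=\int\beta_u\dd\mu(u),\qquad\theta_\mu=\sqrt{\nu\,\nu^{-1}}.
\end{equation}
We do not assume $\mu$ to be quasi-invariant. For a Borel function $\varphi$ on $H$, put
\[
N(\varphi)=\sup_\mu\theta_\mu(|\varphi|).
\]
The Cauchy--Schwarz inequality gives $N(\varphi)\le\|\varphi\|_I$.

\begin{lemma}\label{lem:theta}
Let $\mu$ be as above and $\theta=\theta_\mu$.
\begin{enumerate}[label=\roman*)]
\item Let $H'$ be a $\sigma$-bounded open subgroupoid. There is a Borel function $\rho\colon H\to[0,\infty)$, vanishing off $H'$, such that $\theta=\rho\nu$ on $H'$ and, for $\theta$-almost every $\eta\in H'$, we have $\rho(\eta k)=\rho(\eta)\rho(k)$ for $\beta^{s(\eta)}$-almost every $k$.
\item The measure $\theta$ is a positive functional on $\Cst(H)$ of norm at most $1$.
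\end{enumerate}
\end{lemma}
\begin{proof}
We shall prove (i) and the inequality
\begin{equation}\label{eq:representable}
|\theta(\psi)|^2\le\theta(\psi^**\psi),\qquad\psi\in C_c(H).
\end{equation}
Both only concern a $\sigma$-bounded open subgroupoid. (In (i), both sides vanish if $k\notin H'$.) So assume that $H=H'$ and that $\mu$ has mass at most $1$.

Let $\rho^2$ be the density of the part of $\nu^{-1}$ that is absolutely continuous with respect to $\nu$. Then $\theta=\rho\nu$. On the space of composable pairs $(\eta,k)$, write $l=\eta k$. Invariance of the Haar system gives two descriptions of each of the following measures:
\begin{align*}
\dd m_0&=\dd\beta^{s(\eta)}(k)\dd\nu(\eta)=\dd\beta_{s(l)}(k)\dd\nu(l),\\
\dd m_1&=\dd\beta^{s(\eta)}(k)\dd\nu^{-1}(\eta)=\dd\beta_{s(k)}(l)\dd\nu(k),\\
\dd m_2&=\dd\beta_{s(k)}(l)\dd\nu^{-1}(k)=\dd\beta_{s(l)}(k)\dd\nu^{-1}(l).
\end{align*}
Thus $(m_0,m_1)$, $(m_1,m_2)$ and $(m_0,m_2)$ are the lifts of $(\nu,\nu^{-1})$ along the coordinates $\eta$, $k$ and $l$, respectively. Let $q_i$ be the density of $m_i$ with respect to $m_0+m_1+m_2$. Almost everywhere on $\{q_0q_1>0\}$ we get
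\[
\rho(\eta)^2=q_1/q_0,\qquad\rho(k)^2=q_2/q_1,\qquad\rho(\eta k)^2=q_2/q_0.
\]
This set carries $\sqrt{m_0m_1}=\dd\beta^{s(\eta)}(k)\dd\theta(\eta)$, which proves (i).

Let $\nu'$ be a finite measure equivalent to $\nu$. Put $\tilde\mu=\mu+s_*\nu'$ and $\sigma=\int\beta_u\dd\tilde\mu(u)$. By the Lebesgue decomposition, $\nu=q\sigma$ off a $\sigma$-null Borel set $E$. Then $\beta_{s(l)}(E)=0$ for $\nu$-almost every $l$. So $m_0$ vanishes on $\{k\in E\}$, and similarly $m_1$ vanishes on $\{l\in E\}$. Off these two sets, $m_0=q(l)M$ and $m_1=q(k)M$, where $\dd M=\dd\beta_u(l)\dd\beta_u(k)\dd\tilde\mu(u)$. Both sets are $M$-null. Hence $\sqrt{m_0m_1}=\sqrt{q(l)q(k)}\,M$. With $\xi(u)=\beta_u(\check\psi\sqrt q)$ we obtain
\[
\theta(\psi^**\psi)=\int\overline{\check\psi(l)}\,\check\psi(k)\dd\sqrt{m_0m_1}=\int|\xi|^2\dd\tilde\mu .
\]
Write $\mu=h^2\tilde\mu$ with $h\ge0$. Then $\theta=\sqrt q\,(h\circ s)\,\sigma$. Since $\theta$ is invariant under inversion, $\theta(\psi)=\theta(\check\psi)=\int h\xi\dd\tilde\mu$. This gives~\eqref{eq:representable}.

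Now return to the original $H$. As $|\theta(\psi)|\le\|\psi\|_I$, Lemma~\ref{lem:iteration} shows that the GNS representation of $\theta$ is contractive for the $I$-norm. By~\eqref{eq:representable} and the Riesz lemma, $\theta$ is the diagonal coefficient of a vector of norm at most $1$ in it. This proves (ii).
\end{proof}

\begin{lemma}\label{lem:majorant}
If $\omega$ is a state on $\Cst(H)$ and $\mu=\mu_\omega$, then $|\omega|\le\theta_\mu$.
\end{lemma}
\begin{proof}
Let $V\subseteq H$ be a patch, $\varphi_1,\varphi_2\in C_c(V)$ and $\psi_1,\psi_2\in C_c(H)$. Use Lemma~\ref{lem:Q} with $Z=H$, $t=s$, $\kappa_u=\beta_u$ and the functions
\[
\Xi_1(z,k)=\overline{\varphi_1(z)}\,\psi_1(zk^{-1}),\qquad\Xi_2(z,k)=\varphi_2(z)\,\psi_2(k^{-1}).
\]
Put $a_1(u)=\beta^u(|\varphi_1|^2)$ and $a_2(u)=\beta_u(|\varphi_2|^2)$. Then
\[
Q(\Xi_1,\Xi_2)=\psi_1^**(\varphi_1\varphi_2)*\psi_2,\qquad Q(\Xi_i,\Xi_i)=\psi_i^**(a_i\psi_i).
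\]
To compute $Q(\Xi_1,\Xi_1)$, substitute $z=lk$ with $l\in H_{s(\eta)}$ and integrate over $k$ first; the other two formulae are immediate. The Cauchy--Schwarz inequality gives
\[
|\omega(\psi_1^*(\varphi_1\varphi_2)\psi_2)|^2\le\omega(\psi_1^*a_1\psi_1)\,\omega(\psi_2^*a_2\psi_2).
\]
By continuity this holds for all $\psi_i\in\Cst(H)$. Passing to the limit along an approximate unit, we get $|\omega(\varphi_1\varphi_2)|^2\le\nu(|\varphi_1|^2)\,\nu^{-1}(|\varphi_2|^2)$. This extends to bounded Borel functions on $V$ by approximation in $L^2(|\omega|+\nu+\nu^{-1})$. Hence $2|\omega|(E)\le c\,\nu(E)+c^{-1}\nu^{-1}(E)$ for all Borel $E\subseteq V$ and $c>0$. Pass to densities and take the infimum over rational $c$.
\end{proof}

\begin{definition}\label{def:belongs}
A bounded Borel function $\varphi$ on $H$ \emph{belongs to} $\Cst(H)$ if there is $\iota(\varphi)\in\Cst(H)$ such that, for every state $\omega$, the function $\varphi$ is $|\omega|$-integrable and $\int\varphi\dd\omega=\omega(\iota(\varphi))$.
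\end{definition}

The element $\iota(\varphi)$ is unique. By linearity, the condition then holds for all bounded functionals $\omega$, in particular for the $\theta_\mu$. The functions that belong to $\Cst(H)$ form a vector space that contains $C_c(H)$.

If $\sigma$ is a Radon measure on $H$ and $\psi\in C_c^+(H)$, let $\sigma'$ be the Radon measure $a\mapsto\sigma(a*\psi)$. Then
\begin{equation}\label{eq:transpose}
\sigma'(\varphi)=\sigma(\varphi*\psi)\qquad\text{for all bounded Borel }\varphi\ge0 .
\end{equation}
This holds on $B_c(H)$ by Fubini's theorem. It follows in general by inner regularity, because the values of $\varphi*\psi$ on a bounded set only involve those of $\varphi$ on a bounded set. The same applies to convolution on the left.

\begin{lemma}\label{lem:belongs}
\begin{enumerate}[label=\roman*)]
\item A bounded Borel function that is an $N$-limit of functions belonging to $\Cst(H)$ belongs to $\Cst(H)$.
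\item If $\varphi$ belongs to $\Cst(H)$ and $\psi\in C_c(H)$, then $\varphi^*$, $\varphi*\psi$ and $\psi*\varphi$ belong to $\Cst(H)$, and $\iota$ respects these operations.
\end{enumerate}
\end{lemma}
\begin{proof}
Lemma~\ref{lem:majorant} gives $|\omega|(|\varphi|)\le N(\varphi)$ for all states. Hence $\|\iota(\varphi)\|\le2N(\varphi)$, and (i) follows. In (ii), the claim about $\varphi^*$ holds because states are self-adjoint. Let $\psi\in C_c^+(H)$, let $\omega$ be a state and $\theta=\theta_{\mu_\omega}$. The functionals $a\mapsto\theta(a\psi)$ and $a\mapsto\omega(a\psi)$ are bounded on $\Cst(H)$. As a measure, the first dominates the second, and $\varphi$ is integrable for it. By~\eqref{eq:transpose}, $|\varphi|*\psi$ is $\theta$-integrable. Truncating $\varphi$ to bounded sets now gives $\int\varphi*\psi\dd\omega=\omega(\iota(\varphi)\psi)$. Take adjoints for $\psi*\varphi$.
\end{proof}

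\section{Measured bispaces}

For a $G$-$H$-bispace $X$ let
\[
Y=\{(\gamma,x)\in G\times X:r(\gamma)=r(x)\},\qquad\tau(\gamma,x)=(\gamma^{-1},\gamma^{-1}x).
\]
So $Y$ is the transformation groupoid $G\ltimes X$ and $\tau$ is its inversion. The groupoid $H$ acts on $Y$ by $(\gamma,x)\eta=(\gamma,x\eta)$, and this action commutes with $\tau$. A continuous family $\lambda$ along $s\colon X\to\base$ gives the continuous family $\dd\tilde\lambda_u=\dd\alpha^{r(x)}(\gamma)\dd\lambda_u(x)$ on $Y$.

\begin{definition}[Measured bispace]\label{def:bispace}
A \emph{measured bispace} from $(G,\alpha)$ to $(H,\beta)$ is a pair $(X,\lambda)$ where:
\begin{enumerate}[label=\roman*)]
\item $X$ is a locally compact $G$-$H$-bispace;
\item $\lambda$ is a continuous family of measures along $s\colon X\to\base$;
\item there is a Borel function $D\colon X\times_{\base}H\to(0,\infty)$ such that
\[
\int f(x\eta)\,D(x,\eta)\dd\lambda_{r(\eta)}(x)=\int f\dd\lambda_{s(\eta)}\qquad(\eta\in H,\ f\in C_c(X));
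\]
\item there is a Borel function $\Delta\colon Y\to(0,\infty)$ such that
\[
\int(\Phi\circ\tau)\,\Delta\dd\tilde\lambda_u=\int\Phi\dd\tilde\lambda_u\qquad(u\in\base,\ \Phi\in C_c(Y)).
\]
\end{enumerate}
We call $\lambda$ \emph{$H$-invariant} if we can take $D=1$.
\end{definition}

\begin{remark}
In the second countable case, (iii) and (iv) just say that the measures are quasi-invariant, since Radon--Nikodym derivatives can then be chosen jointly Borel. Nothing below depends on the choice of $D$ and $\Delta$. Our $\Delta(\gamma,x)$ is written $\Delta(\gamma,\gamma^{-1}x)$ in~\cite{Hol}. A topological correspondence in the sense of~\cite{Hol} is a measured bispace with a proper $H$-action, $D=1$, $\Delta$ continuous, and non-zero measures.
\end{remark}

Write $(\,\cdot\mid\cdot\,)_u$ and $\|\cdot\|_u$ for the inner product and norm of $L^2(\lambda_u)$. Let $\Ls(X)$ be the space of Borel functions $F$ that vanish off a bounded set and satisfy $\|F\|_{2,\infty}\defeq\sup_u\|F\|_u<\infty$. We identify functions that agree $\lambda_u$-almost everywhere for every $u$. The formula
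\[
(U_\eta F)(x)=F(x\eta)D(x,\eta)^{1/2}
\]
defines a unitary $U_\eta\colon L^2(\lambda_{s(\eta)})\to L^2(\lambda_{r(\eta)})$. For $F,F'\in\Ls(X)$, $\phi\in C_c(G)$ and $\psi\in C_c(H)$ put
\begin{equation}\label{eq:operations}
\left\{\begin{aligned}
\ip F{F'}(\eta)&=(F\mid U_\eta F')_{r(\eta)},\\
(F\psi)(x)&=\int F(xk)\,D(x,k)^{1/2}\,\psi(k^{-1})\dd\beta^{s(x)}(k),\\
(\phi F)(x)&=\int\phi(\gamma)\,F(\gamma^{-1}x)\,\Delta(\gamma,x)^{1/2}\dd\alpha^{r(x)}(\gamma).
\end{aligned}\right.
\end{equation}
For $D=1$ these are the formulae of~\cite{Hol}. The function $\ip F{F'}$ is Borel, and $|\ip F{F'}(\eta)|\le\|F\|_{r(\eta)}\|F'\|_{s(\eta)}$.

The pair $(Y,\tilde\lambda)$ satisfies (ii) and (iii) with the same $D$, so $\Ls(Y)$, $U_\eta$ and $\ip{\cdot}{\cdot}$ make sense for it too. For $\chi\in B_c(G)$, $F\in\Ls(X)$ and $\Phi\in\Ls(Y)$ define
\begin{gather*}
(T_\chi F)(\gamma,x)=\chi(\gamma)F(x),\qquad(T_\chi^*\Phi)(x)=\int\overline{\chi(\gamma)}\,\Phi(\gamma,x)\dd\alpha^{r(x)}(\gamma),\\
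J\Phi=(\Phi\circ\tau)\,\Delta^{1/2}.
\end{gather*}
On each fibre over $\base$, the operator $J$ is unitary, and $T_\chi$ has adjoint $T_\chi^*$ and norm at most $c_\chi\defeq\sup_v\alpha^v(|\chi|^2)^{1/2}$. If $\phi=\overline{\chi_1}\chi_2$, then
\begin{equation}\label{eq:factor}
\phi F=T_{\chi_1}^*JT_{\check\chi_2}F .
\end{equation}
If we choose $|\chi_1|=|\chi_2|=|\phi|^{1/2}$, then $c_{\chi_1}c_{\check\chi_2}\le\|\phi\|_I$.

\begin{lemma}\label{lem:algebra}
The formulae~\eqref{eq:operations} make $\Ls(X)$ a $C_c(G)$-$C_c(H)$-bimodule, and
\[
\ip F{F'}^*=\ip{F'}F,\qquad\ip F{F'\psi}=\ip F{F'}*\psi,\qquad\ip{\phi F}{F'}=\ip F{\phi^*F'}.
\]
Moreover, $\ip{J\Phi}{J\Phi'}=\ip\Phi{\Phi'}$ and $\ip{T_\chi F}\Phi=\ip F{T_\chi^*\Phi}$.
\end{lemma}
\begin{proof}
The chain rule for Radon--Nikodym derivatives gives $U_{\eta k}=U_\eta U_k$, $J^2=1$ and $JU_\eta=U_\eta J$. Clearly $T_\chi$ and $T_\chi^*$ commute with the $U_\eta$. This proves the last assertion. On the fibre over $u$, the function $F\psi$ is the weak integral $\int\psi(k^{-1})U_kF\dd\beta^u(k)$. So $F\psi\in\Ls(X)$, and the identities that do not involve $G$ follow. By~\eqref{eq:factor}, $\phi$ acts on each fibre by an operator $L_u(\phi)$ of norm at most $\|\phi\|_I$, with adjoint $L_u(\phi^*)$. These operators commute with the $U_\eta$. (The integrals defining $F\psi$ and $\phi F$ converge absolutely off a Borel set that is null for every $\lambda_u$.)

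Finally, $\Delta(\gamma\gamma',x)=\Delta(\gamma,x)\Delta(\gamma',\gamma^{-1}x)$ for $\tilde\lambda_u$-almost every $(\gamma,x)$ and $\alpha^{s(\gamma)}$-almost every $\gamma'$. This is the chain rule argument of Lemma~\ref{lem:theta}(i) for the groupoid $Y$ and the measure $\lambda_u$, where $\rho=\Delta^{1/2}$. The substitution $\gamma'\mapsto\gamma^{-1}\gamma'$ then gives $L_u(\phi)L_u(\phi')=L_u(\phi*\phi')$.
\end{proof}

\begin{definition}\label{def:produces}
The measured bispace $(X,\lambda)$ \emph{produces a $\Cst$-correspondence} if there are a $\Cst$-correspondence $\Hils(X)$ from $\Cst(G)$ to $\Cst(H)$ and a linear map $j\colon C_c(X)\to\Hils(X)$ with dense range that have the following property. For all $f,g\in C_c(X)$ and $\phi\in C_c(G)$, the functions $\ip fg$ and $\ip f{\phi g}$ belong to $\Cst(H)$, and
\[
\ip{jf}{jg}=\iota(\ip fg),\qquad\ip{jf}{\phi\cdot jg}=\iota(\ip f{\phi g}).
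\]
\end{definition}
These equations determine $\Hils(X)$ up to a unique unitary isomorphism compatible with $j$.

\subsection{The right action and positivity of the inner product}

This subsection does not involve $G$, so it applies to $(Y,\tilde\lambda)$ as well. Fix a Radon probability measure $\mu$ on $\base$, put $\theta=\theta_\mu$, and assume that
\begin{equation}\label{eq:finite}
\theta(\ip ww)<\infty\qquad\text{for all }w\in C_c^+(X).
\end{equation}
For $F\in\Ls(X)$ put $p_\mu(F)=\theta(\ip{|F|}{|F|})^{1/2}$. Let $\Ls_\mu(X)$ be the set on which $p_\mu$ is finite. It contains $B_c(X)$.

\begin{proposition}\label{prop:positive}
Assume~\eqref{eq:finite}, and let $F,F'\in\Ls_\mu(X)$.
\begin{enumerate}[label=\roman*)]
\item $\theta(\ip{|F|}{|F'|})\le p_\mu(F)\,p_\mu(F')$. Hence $\Ls_\mu(X)$ is a vector space and $p_\mu$ is a seminorm on it.
\item If $\omega$ is a state with $\mu_\omega=\mu$, then $0\le\int\ip FF\dd\omega\le p_\mu(F)^2$.
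\item If $F$ vanishes off the union of patches $O_1,\dots,O_n$, then $F$ lies in the $p_\mu$-closure of $\sum_iC_c(O_i)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Choose $w\in C_c^+(X)$ that is positive wherever $F$ or $F'$ is non-zero. By~\eqref{eq:finite}, $\ip ww$ vanishes $\theta$-almost everywhere off a $\sigma$-bounded open subgroupoid $H'$. Take $\rho$ from Lemma~\ref{lem:theta} and put
\[
c(x,k)=w(xk)\,D(x,k)^{1/2}\rho(k),\qquad b(x)=\int c(x,k)\dd\beta^{s(x)}(k).
\]
Let $\zeta(x,k)=(c(x,k)/b(x))^{1/2}$ if $0<b(x)<\infty$, and $\zeta(x,k)=0$ otherwise. The function $\zeta^2$ will serve as a cut-off function. Note that $\int\zeta(x,k)^2\dd\beta^{s(x)}(k)$ is $1$ in the first case and $0$ in the second.

Let $M$ be the restriction of $\dd\lambda_{r(\eta)}(x)\dd\theta(\eta)$ to the $\sigma$-bounded set of $(x,\eta)$ with $\eta\in H'$ and $w(x)w(x\eta)>0$. On this set, $\dd M=\rho(\eta)\dd\beta^u(\eta)\dd\lambda_u(x)\dd\mu(u)$. We have
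\[
\int wb\dd(\mu\circ\lambda)=\theta(\ip ww)<\infty,
\]
so $b(x)<\infty$ for $M$-almost every $(x,\eta)$. If $b(x)=0$, then $w(x\eta)\rho(\eta)=0$ for $\beta^{s(x)}$-almost every $\eta$. So also $b(x)>0$ for $M$-almost every $(x,\eta)$.

For each composable pair $(\eta,k)$, the identity $D(x,\eta k)=D(x,\eta)D(x\eta,k)$ holds for $\lambda_{r(\eta)}$-almost every $x$. Combine this with Lemma~\ref{lem:theta}(i) and Fubini's theorem. For $M$-almost every $(x,\eta)$ we find that $\rho(\eta)>0$ and
\[
c(x,\eta k)=\rho(\eta)D(x,\eta)^{1/2}\,c(x\eta,k)\qquad\text{for $\beta^{s(\eta)}$-almost every }k.
\]
Integrating over $k$ gives $b(x)=\rho(\eta)D(x,\eta)^{1/2}\,b(x\eta)$. Therefore $\zeta(x,\eta k)=\zeta(x\eta,k)$ for almost every $k$, and
\begin{equation}\label{eq:cutoff}
\int\zeta(x,\eta k)\,\zeta(x\eta,k)\dd\beta^{s(\eta)}(k)=1\qquad\text{for $M$-almost every }(x,\eta).
\end{equation}
For arbitrary $(x,\eta)$ this integral is at most $1$. It is $0$ if $\eta\notin H'$, because then $k$ or $\eta k$ lies outside $H'$.

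Now consider $Q$ for $Z=X$ and $\kappa=\lambda$, and define
\[
\Xi_F(z,k)=F(zk^{-1})\,\zeta(zk^{-1},k)\,D(zk^{-1},k)^{-1/2}.
\]
This says that $U_k\,\Xi_F(\cdot,k)=F\,\zeta(\cdot,k)$. Since $U_{\eta k}U_k^{-1}=U_\eta$, we get
\[
Q(\Xi_F,\Xi_{F'})(\eta)=\iint\overline{F(x)}F'(x\eta)D(x,\eta)^{1/2}\zeta(x,\eta k)\zeta(x\eta,k)\dd\beta^{s(\eta)}(k)\dd\lambda_{r(\eta)}(x).
\]
The function $\ip F{F'}$ vanishes wherever $\ip ww$ does. So~\eqref{eq:cutoff} yields
\begin{equation}\label{eq:factorisation}
Q(\Xi_F,\Xi_{F'})=\ip F{F'}\qquad\text{$\theta$-almost everywhere on }H.
\end{equation}
The same holds for $|F|$ and $|F'|$, and $\Xi_{|F|}=|\Xi_F|$.

The functions $\Xi_F$ and $\Xi_{F'}$ vanish off the union of an increasing sequence of bounded Borel sets $E_n$, on each of which they are bounded. Since $\theta$ is a positive functional, Lemma~\ref{lem:Q} and the Cauchy--Schwarz inequality give
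\[
\theta\bigl(Q(1_{E_n}|\Xi_F|,1_{E_n}|\Xi_{F'}|)\bigr)\le p_\mu(F)\,p_\mu(F').
\]
Monotone convergence proves (i). In (ii), we have $|\omega|\le\theta$ by Lemma~\ref{lem:majorant}, which gives the upper bound. The functions $Q(1_{E_n}\Xi_F,1_{E_n}\Xi_F)$ converge $\theta$-almost everywhere to $\ip FF$ and are dominated by $\ip{|F|}{|F|}$. Their integrals against $\omega$ are non-negative by Lemma~\ref{lem:Q}. Dominated convergence proves (ii).

For (iii), dominated convergence gives $p_\mu(F1_{\{|F|>n\}})\to0$. So we may assume that $F$ is bounded and, after splitting it, that it vanishes off one $O_i$. Choose uniformly bounded $f_n\in C_c(O_i)$ that converge to $F$ in $L^2(\mu\circ\lambda)$. Along a subsequence, $\|F-f_n\|_u\to0$ for $\mu$-almost every $u$. Then $\ip{|F-f_n|}{|F-f_n|}\to0$ almost everywhere for $\nu$, hence for $\theta$. These functions are dominated by $\ip{w'}{w'}$ for a fixed $w'\in C_c^+(X)$. Thus $p_\mu(F-f_n)\to0$.
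\end{proof}

\subsection{The left action and the \texorpdfstring{$\Cst$}{C*}-correspondence}

\begin{lemma}\label{lem:left}
Assume~\eqref{eq:finite} for $X$. Then it holds for $Y$, and:
\begin{enumerate}[label=\roman*)]
\item $p_\mu(T_\chi^*\Phi)\le c_\chi\,p_\mu(\Phi)$ for $\Phi\in\Ls_\mu(Y)$, and $p_\mu(\phi F)\le\|\phi\|_I\,p_\mu(F)$ for $F\in\Ls_\mu(X)$;
\item every $f\in C_c(X)$ lies in the $p_\mu$-closure of the span of the functions $\phi g$ with $\phi\in C_c(G)$ and $g\in C_c(X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have the pointwise inequality
\begin{equation}\label{eq:pointwise}
\ip{|T_\chi F|}{|T_\chi F|}\le c_\chi^2\,\ip{|F|}{|F|}.
\end{equation}
So $p_\mu(T_\chi F)\le c_\chi p_\mu(F)$. Every function in $C_c^+(Y)$ is dominated by some $T_\chi w$, whence~\eqref{eq:finite} holds for $Y$. Also $p_\mu(J\Phi)=p_\mu(\Phi)$ by Lemma~\ref{lem:algebra}.

To bound $T_\chi^*$, we may assume $\chi,\Phi\ge0$. The function $F_n=\min(n,T_\chi^*\Phi)$ lies in $B_c(X)$. Proposition~\ref{prop:positive}(i) for $Y$ gives
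\[
p_\mu(F_n)^2\le\theta(\ip{F_n}{T_\chi^*\Phi})=\theta(\ip{T_\chi F_n}\Phi)\le c_\chi\,p_\mu(F_n)\,p_\mu(\Phi).
\]
Cancel $p_\mu(F_n)$ and let $n\to\infty$. Now~\eqref{eq:factor} completes the proof of (i).

For (ii), choose $\chi\in C_c(G)$ with $\alpha^{r(x)}(\chi)=1$ whenever $f(x)\ne0$. The function $\Psi=JT_\chi f\in\Ls_\mu(Y)$ vanishes off finitely many patches of the form $V_i\times_{\base[G]}O_i$. By Proposition~\ref{prop:positive}(iii) and the Stone--Weierstrass theorem, it is a $p_\mu$-limit of sums $\Psi_n$ of functions $T_{\check\phi}g$ with $\check\phi\in C_c(V_i)$ and $g\in C_c(O_i)$. Let $C\subseteq G$ be a bounded Borel set containing $\{\chi\ne0\}$ and all $V_i^{-1}$. Then $T_{1_C}^*JT_{\check\phi}g=\phi g$ for these functions, and $T_{1_C}^*J\Psi=T_{1_C}^*T_\chi f=f$. By (i), $T_{1_C}^*J\Psi_n\to f$.
\end{proof}

We can now prove the first main theorem.

\begin{theorem}\label{thm:main}
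Let $(G,\alpha)$ and $(H,\beta)$ be locally compact groupoids with Haar systems. A measured bispace $(X,\lambda)$ produces a $\Cst$-correspondence from $\Cst(G,\alpha)$ to $\Cst(H,\beta)$ if and only if the functions $\ip fg$ and $\ip f{\phi g}$ belong to $\Cst(H,\beta)$ for all $f,g\in C_c(X)$ and $\phi\in C_c(G)$.
\end{theorem}
\begin{proof}
Necessity is part of Definition~\ref{def:produces}. For the converse, let $\mathcal V\subseteq\Ls(X)$ be the sub-bimodule generated by $C_c(X)$. It is spanned by the functions $f$, $\phi f$, $f\psi$ and $\phi f\psi$. By Lemmas~\ref{lem:algebra} and~\ref{lem:belongs}, $\ip F{F'}$ belongs to $\Cst(H)$ for all $F,F'\in\mathcal V$. So it is integrable for every $\theta_\mu$, by Lemma~\ref{lem:theta}(ii). In particular,~\eqref{eq:finite} holds for every $\mu$. Each element of $\mathcal V$ is dominated by a non-negative element of $\mathcal V$, so $\mathcal V\subseteq\Ls_\mu(X)$ for every $\mu$.

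Proposition~\ref{prop:positive}(ii) now gives
\begin{equation}\label{eq:sandwich}
0\le\omega\bigl(\iota(\ip FF)\bigr)\le p_{\mu_\omega}(F)^2
\end{equation}
for all $F\in\mathcal V$ and all states $\omega$. Hence $\iota(\ip FF)\ge0$. The Hausdorff completion of $\mathcal V$ is therefore a Hilbert $\Cst(H)$-module $\Hils(X)$; see~\cite[Chapter~1]{Lance}.

Fix a state $\omega$, and give $\mathcal V$ the semi-inner product $\omega(\iota(\ip F{F'}))$. By~\eqref{eq:sandwich} and Lemma~\ref{lem:left}(i), Lemma~\ref{lem:iteration} applies to the action of $(C_c(G),\|\cdot\|_I)$. This action is thus contractive for the $I$-norm, and hence for the norm of $\Cst(G)$. Taking the supremum over $\omega$, we obtain $\|\phi F\|\le\|\phi\|_{\Cst(G)}\|F\|$ in $\Hils(X)$. So the left action extends to a representation of $\Cst(G)$ by adjointable operators.

It remains to prove two density statements. We claim:
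\begin{quote}
$(*)$ If $F\in\mathcal V$ lies in the $p_\mu$-closure of a convex set $\mathcal S\subseteq\mathcal V$ for every $\mu$, then it lies in the closure of $\mathcal S$ in $\Hils(X)$.
\end{quote}
Indeed, the function $(\omega,S)\mapsto\omega(\iota(\ip{F-S}{F-S}))$ is convex in $S$. It is continuous and affine in $\omega$ on the weak$^*$ compact set of positive functionals of norm at most $1$. By~\eqref{eq:sandwich}, its infimum over $S$ is $0$ for each $\omega$. The minimax theorem gives $\inf_S\|F-S\|^2=0$.

By $(*)$ and Proposition~\ref{prop:positive}(iii), $C_c(X)$ is dense in $\Hils(X)$. By $(*)$ and Lemma~\ref{lem:left}(ii), the left action is non-degenerate.
\end{proof}

\subsection{A criterion in terms of measures}

Recall the two conditions from the introduction.
\begin{enumerate}
\item[(I)] For all $f,g\in C_c(X)$, the function $\ip fg$ is an $N$-limit of functions in $C_c(H)$.
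\item[(C)] For all $\phi\in C_c(G)$ and $g\in C_c(X)$, the function $u\mapsto\lambda_u(\phi g)$ is continuous.
\end{enumerate}
The measures $\Delta^{1/2}\tilde\lambda_u$ are the geometric means of $\tilde\lambda_u$ and $\tau_*\tilde\lambda_u$. They are uniformly bounded on bounded sets. Every function in $C_c(Y)$ is a uniform limit, with supports in a fixed bounded set, of sums of functions $\phi(\gamma)g(\gamma^{-1}x)$. So (C) says exactly that \emph{the measures $\Delta^{1/2}\tilde\lambda_u$ form a continuous family}.

The next lemma is the main step towards the necessity of (I).

\begin{lemma}\label{lem:smoothing}
Let $\varphi_0\ge0$ belong to $\Cst(H)$ and let $\psi_1,\psi_2\in C_c^+(H)$. Then $\varphi=\psi_1^**\varphi_0*\psi_2$ is an $N$-limit of functions in $C_c(H)$.
\end{lemma}
\begin{proof}
Let $\mathcal S$ be the convex set of real $a\in C_c(H)$ with $a\le\varphi$. We first show that $\varphi-a$ is lower semicontinuous for $a\in\mathcal S$. This needs proof because functions in $C_c(H)$ may be discontinuous.

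Let $(\eta_i)$ be a universal net converging to $\eta$. The formula $\sigma(a')=\lim a'(\eta_i)$ for $a'\in C_c(H)$ defines a Radon measure $\sigma$. It agrees with $\delta_\eta$ on a patch containing $\eta$, so $\sigma\ge\delta_\eta$. The functionals $\omega_{\eta_i}$ of~\eqref{eq:regular} converge weak$^*$ to a bounded functional $\omega$, and $\omega(a')=\sigma(\psi_1^**a'*\psi_2)$ on $C_c(H)$. By~\eqref{eq:transpose},
\[
\lim\varphi(\eta_i)=\lim\omega_{\eta_i}(\iota(\varphi_0))=\omega(\iota(\varphi_0))=\int\varphi_0\dd\omega=\sigma(\varphi).
\]
Hence $\lim(\varphi-a)(\eta_i)=\sigma(\varphi-a)\ge(\varphi-a)(\eta)$. Every net has a universal subnet, so $\varphi-a$ is lower semicontinuous.

Let $\Theta$ be the set of positive functionals of norm at most $1$ that are also positive as measures. It is convex and weak$^*$ compact, and it contains every $\theta_\mu$. Fix $\theta\in\Theta$ and $\varepsilon>0$. As $\varphi$ belongs to $\Cst(H)$, there are patches $V_1,\dots,V_n$ such that its $\theta$-integral off their union is less than $\varepsilon$. By lower semicontinuity, we can successively choose non-negative $a_i\in C_c(V_i)$ with
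\[
a_i\le\varphi-a_1-\dots-a_{i-1},\qquad\int_{V_i}(\varphi-a_1-\dots-a_i)\dd\theta<\varepsilon/n.
\]
Then $a=\sum a_i$ lies in $\mathcal S$ and $\theta(\varphi-a)<2\varepsilon$. The function $(\theta,a)\mapsto\theta(\varphi-a)=\theta(\iota(\varphi)-a)$ is affine in both variables and continuous in $\theta$. The minimax theorem gives $\inf_{a\in\mathcal S}N(\varphi-a)=0$.
\end{proof}

\begin{theorem}\label{thm:criterion}
Let $(X,\lambda)$ be a measured bispace from $(G,\alpha)$ to $(H,\beta)$. If \textup{(I)} and \textup{(C)} hold, then $(X,\lambda)$ produces a $\Cst$-correspondence from $\Cst(G,\alpha)$ to $\Cst(H,\beta)$. If $\lambda$ is $H$-invariant, the converse holds as well.
\end{theorem}
\begin{proof}
\emph{Sufficiency.} By (I) and Lemma~\ref{lem:belongs}, each $\ip fg$ belongs to $\Cst(H)$. Put $p=\sup_\mu p_\mu$, so that $p(f)<\infty$ for $f\in C_c(X)$. We shall show that $\phi g$ is a $p$-limit of functions $g_n\in C_c(X)$. Then $N(\ip f{\phi g-g_n})\le p(f)\,p(\phi g-g_n)\to0$ by Proposition~\ref{prop:positive}(i). So $\ip f{\phi g}$ belongs to $\Cst(H)$, and Theorem~\ref{thm:main} applies.

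We begin with an observation. Let $\Phi_0\ge0$ in $\Ls(Y)$ satisfy $\ip{\Phi_0}{\Phi_0}\le\ip ww$ for some $w\in C_c^+(X)$. Then
\begin{equation}\label{eq:dominated}
|\Phi_n|\le\Phi_0\ \text{ and }\ \|\Phi_n\|_{2,\infty}\to0\quad\Longrightarrow\quad p(\Phi_n)\to0 .
\end{equation}
Indeed, given $\varepsilon>0$, (I) provides a bounded Borel set $E\subseteq H$ with $N(1_{H\setminus E}\ip ww)<\varepsilon$, and then $p(\Phi_n)^2\le\|1_E\|_I\|\Phi_n\|_{2,\infty}^2+\varepsilon$.

We may assume that $\phi\in C_c(V)$ and $g\in C_c(U)$ are non-negative, with $V$ and $U$ patches. Let $O$ be the patch $\{(\gamma,x)\in Y:\gamma\in V,\ \gamma^{-1}x\in U\}$. Put
\[
\Psi=JT_{\check\phi}g=\Psi_0\,\Delta^{1/2},\qquad\Psi_0(\gamma,x)=\phi(\gamma)g(\gamma^{-1}x)\in C_c(O).
\]
For real $\Phi\in C_c(O)$, the function
\[
u\mapsto\|\Psi-\Phi\|_u^2=\|T_{\check\phi}g\|_u^2-2\int\Psi_0\Phi\,\Delta^{1/2}\dd\tilde\lambda_u+\|\Phi\|_u^2
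\]
is continuous by (C). We can make it small at any one point $u$, hence near that point. A partition of unity on $\base$ then gives $\Phi_n\in C_c(O)$ with $\|\Psi-\Phi_n\|_{2,\infty}\to0$. Replacing $\Phi_n$ by $|\Phi_n|$, we may assume $\Phi_n\ge0$.

Choose $\Phi'\ge0$ in $C_c(O)$ with $\Phi'\ge1$ on the support of $\Psi_0$, and put $\Psi_m=\min(\Psi,m\Phi')$. Then $0\le\Psi-\Psi_m\le\Psi$, and $\Psi-\Psi_m\le|\Psi-\Phi_n|$ once $m\ge\|\Phi_n\|_\infty$. By~\eqref{eq:pointwise}, $\ip\Psi\Psi\le c_{\check\phi}^2\ip gg$. So~\eqref{eq:dominated} with $\Phi_0=\Psi$ gives $p(\Psi-\Psi_m)\to0$. For fixed $m$, the functions $\min(\Phi_n,m\Phi')\in C_c(O)$ converge to $\Psi_m$ for $\|\cdot\|_{2,\infty}$. They converge for $p$ by~\eqref{eq:dominated} with $\Phi_0=m\Phi'$.

Thus $\Psi$ is a $p$-limit of functions in $C_c(O)$ that vanish where $\Phi'$ does. Let $C\subseteq G$ be a bounded Borel set containing $V$. The operator $T_{1_C}^*$ maps $C_c(O)$ into $C_c(X)$ and maps $\Psi$ to $\phi g$. It is bounded for $p$ by Lemma~\ref{lem:left}(i). Hence $\phi g$ is a $p$-limit of functions in $C_c(X)$.

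\smallskip
\emph{Necessity.} Let $D=1$ and assume that $(X,\lambda)$ produces a correspondence. Now $g\psi\in C_c(X)$ for $g\in C_c(X)$ and $\psi\in C_c(H)$. Let $\mathcal W$ be the span of these products. For each $f\in C_c(X)$ there are $f_n\in\mathcal W$ and $w\in C_c^+(X)$ with
\begin{equation}\label{eq:inductive}
|f-f_n|\le w/n .
\end{equation}
To see this, choose $\chi\in C_c(H)$ with $\beta^{s(x)}(\chi)=1$ whenever $f(x)\neq0$. Approximate $f(x)\chi(k)$ uniformly on $X\times_{\base}H$, with supports in a fixed bounded set, by sums of functions $g(xk)\psi(k^{-1})$. Then integrate over $k$.

We have $\ip{f\psi_1}{g\psi_2}=\psi_1^**\ip fg*\psi_2$. So Lemma~\ref{lem:smoothing} and linearity give (I) for functions in $\mathcal W$. Moreover, $N(\ip ww)\le\|\iota(\ip ww)\|<\infty$ for $w\in C_c^+(X)$. Hence~\eqref{eq:inductive} gives (I) in general.

For (C), let $F=\phi g$. By Proposition~\ref{prop:positive}(iii) and $(*)$ in the proof of Theorem~\ref{thm:main}, there are $g_n\in C_c(X)$ that vanish off a fixed bounded set and converge to $F$ in $\Hils(X)$. Let $\psi\in C_c(H)$. Equation~\eqref{eq:regular} with $\psi_1=\psi_2=\psi$ gives
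\[
\|(F-g_n)\psi\|_u^2=\omega_u\bigl(\iota(\ip{F-g_n}{F-g_n})\bigr)\to0\quad\text{uniformly in }u.
\]
All these functions vanish off a fixed bounded set, on which the $\lambda_u$ have uniformly bounded mass. So the continuous functions $u\mapsto\lambda_u(g_n\psi)$ converge uniformly to $u\mapsto\lambda_u(\phi(g\psi))$. Thus (C) holds for functions in $\mathcal W$, and by~\eqref{eq:inductive} it holds in general.
\end{proof}

\begin{remark}\label{rem:proper}
Theorem~\ref{thm:criterion} contains the main theorem of~\cite{Hol}. If $\Delta$ is continuous, then (C) holds. Suppose that $D=1$ and that the $H$-action is proper, in the sense that $\{(x,\eta):x\in K,\ x\eta\in K'\}$ is compact for all compact $K,K'\subseteq X$. Then $\overline{f(x)}g(x\eta)$ lies in $C_c(X\times_{\base}H)$, so $\ip fg\in C_c(H)$ and (I) holds. Example~\ref{exa:doubled} shows that the Hausdorff requirement in the word \emph{compact} matters here.
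\end{remark}

\begin{corollary}\label{cor:hausdorff}
Let $X$ and $H$ be Hausdorff and let $\lambda$ be $H$-invariant. Then $(X,\lambda)$ produces a $\Cst$-correspondence if and only if \textup{(C)} holds and, for every compact $K\subseteq X$,
\[
\inf_{E}\ \sup_\mu\int_{H\setminus E}\lambda_{r(\eta)}\{x\in K:x\eta\in K\}\dd\theta_\mu(\eta)=0,
\]
where $E$ runs through the compact subsets of $H$.
\end{corollary}
\begin{proof}
The integrand is $\ip{1_K}{1_K}$. It is dominated by some $\ip ww$, so (I) implies the displayed condition. Conversely, $\ip fg$ is continuous and dominated by a multiple of some $\ip{1_K}{1_K}$. Multiplying it by functions in $C_c(H)$ gives (I).
\end{proof}

\begin{corollary}\label{cor:group}
Let $H$ be a locally compact group with modular function $\delta_H$. A measured bispace $(X,\lambda)$ produces a $\Cst$-correspondence if and only if
\[
\int_H\int_{K\cap K\eta^{-1}}D(x,\eta)^{1/2}\dd\lambda(x)\,\delta_H(\eta)^{-1/2}\dd\beta(\eta)<\infty
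\]
for every bounded Borel set $K\subseteq X$.
\end{corollary}
\begin{proof}
There is only one $\mu$, and $\theta_\mu=\delta_H^{-1/2}\beta$. The condition says that all $\ip fg$ lie in $L^1(\theta_\mu)$. It is necessary by Lemma~\ref{lem:theta}(ii). It implies (I), and (C) is vacuous.
\end{proof}

We end with the reduced algebras. Sufficient conditions for descent are given in~\cite{MO,Tu,Thesis}. The exact condition involves the representations $L_u$ of $\Cst(G)$ on $L^2(\lambda_u)$ from the proof of Lemma~\ref{lem:algebra}.

\begin{corollary}
Suppose that $(X,\lambda)$ produces a $\Cst$-correspondence. Then $a\in\Cst(G)$ acts on $\Hils(X)\otimes_{\Cst(H)}\Cred(H)$ with norm $\sup_u\|L_u(a)\|$. So this module is a correspondence from $\Cred(G)$ to $\Cred(H)$ if and only if every $L_u$ factors through $\Cred(G)$.
\end{corollary}
\begin{proof}
By~\eqref{eq:regular}, $F\otimes\psi\mapsto F\psi$ defines an isometry $\Hils(X)\otimes_{\pi_u}L^2(\beta_u)\to L^2(\lambda_u)$. It intertwines the actions of $\Cst(G)$. Let $\xi$ be orthogonal to its range. Then the complex Radon measure $\overline{\xi(x)}D(x,k)^{1/2}\dd\beta^u(k)\dd\lambda_u(x)$ annihilates all functions $f(xk)\psi(k^{-1})$. So it vanishes, and $\xi=0$. The isometry is therefore unitary. Since $\bigoplus_u\pi_u$ is faithful on $\Cred(H)$, the norm formula follows.
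\end{proof}

\section{Examples}

\begin{example}[An action that is nowhere proper]
Let $X$ be $\{0,1,2\}^\Z$ with the zero sequence removed. Let $H=\Z$ act by the shift, and let $G=\Z/2$ exchange the symbols $1$ and $2$. For a finitely supported $x\in X$, let $d(x)$ be the number of points in the smallest interval that contains its support, and let $n_i(x)$ count the symbols $i$ in $x$. Put
\[
\lambda=\sum_x4^{-d(x)}\,2^{-n_2(x)}\,\delta_x .
\]
The translates of the compact open set $K=\{x:x_0\ne0\}$ cover $X$. At most $3^d$ orbits have $d(x)=d$, and each of them meets $K$ in at most $d$ points. Hence
\[
\sum_{n\in\Z}\lambda(K\cap Kn)\le\sum_{d\ge1}d^2(3/4)^d<\infty .
\]
So $\lambda$ is an $H$-invariant Radon measure with full support, and Corollary~\ref{cor:group} gives a correspondence from $\Cst(\Z/2)$ to $\Cst(\Z)$. Periodic points are dense, so the shift is not proper on any non-empty invariant open set. At an atom $x$, the adjoining function of the flip is $2^{n_2(x)-n_1(x)}$. This is unbounded on every non-empty open set.
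\end{example}

\begin{example}[Flag manifolds]
Let $S$ be a connected semisimple Lie group with finite centre and $P$ a minimal parabolic subgroup. Give $X=P\backslash S$ the probability measure that is invariant under a maximal compact subgroup. Let $H\subseteq S$ be a closed subgroup and let $G$ be trivial. The function $\ip11$ is the restriction to $H$ of Harish-Chandra's basic spherical function. By Corollary~\ref{cor:group}, $X$ produces a correspondence if and only if this restriction is integrable for $\delta_H^{-1/2}\beta$. In that case
\[
\int_H\ip ff(\eta)\,(v\mid\pi(\eta)v)\,\delta_H(\eta)^{-1/2}\dd\beta(\eta)\ge0
\]
for all $f\in C(X)$ and all vectors $v$ in all unitary representations $\pi$ of $H$, tempered or not. The condition holds, for instance, for the diagonal subgroup of $\mathrm{SL}_2(\mathbb R)$, where $\ip11(\operatorname{diag}(e^t,e^{-t}))=O((1+|t|)e^{-|t|})$. As $X$ is compact, the action is proper only if $H$ is compact.
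\end{example}

\begin{example}[Condition (C)]\label{exa:oscillation}
Let $H$ be the space $[0,1]$. Let $X=\{\pm\}\times[0,1]^2$ with $s(\pm,t,u)=u$, and let $G=\Z/2$ change the sign. The $H$-action is free and proper. On the two sheets of the fibre over $u$, consider first the measures
\[
\bigl(1\pm\tfrac12\operatorname{sgn}(t-u)\bigr)\dd t .
\]
The adjoining function is discontinuous. But the geometric mean of the two measures is $\frac{\sqrt3}2\dd t$ for every $u$. So (C) holds, and we get a correspondence.

Next consider the measures $\bigl(1\pm\frac12\sin(t/u)\bigr)\dd t$ for $u>0$ and $\dd t$ for $u=0$. By the Riemann--Lebesgue lemma they form a continuous family, and each $\lambda_u$ is $G$-quasi-invariant. As $u\to0$, the integral $\int_0^1\bigl(1-\frac14\sin^2(t/u)\bigr)^{1/2}\dd t$ tends to a limit smaller than $1$. So (C) fails, and by Theorem~\ref{thm:criterion} this bispace produces no correspondence. Thus properness and quasi-invariance alone are not enough.

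Finally, keep the second family, but let $H$ be the pair groupoid of $[0,1]$ with Lebesgue measure, acting on the coordinate $u$. Now $\lambda$ is $H$-quasi-invariant but not invariant. If $h^2$ is the density of the absolutely continuous part of $\mu$, then $\theta_\mu=h(u)h(v)\dd u\dd v$. So $N$ is dominated by the $L^2$-norm on $[0,1]^2$, and every bounded Borel function belongs to $\Cst(H)$. Theorem~\ref{thm:main} gives a correspondence although (C) fails. Hence invariance cannot be dropped from the converse in Theorem~\ref{thm:criterion}.
\end{example}

\begin{example}[A non-Hausdorff groupoid]\label{exa:doubled}
Let $H$ be the interval $[0,1]$ with a doubled origin. We regard it as an \'etale bundle of groups with fibre $\Z/2$ over $0$ and trivial fibres elsewhere. Let $G$ be trivial, $X=\base$ and $\lambda_u=\delta_u$. The map $(x,\eta)\mapsto(x,x\eta)$ is closed and has finite fibres, so the action is proper in Bourbaki's sense. The function $\ip11$ is the constant $1$ on $H$. The state $\theta_{\delta_u}$ is the counting measure on the fibre over $u$, and it depends weak$^*$ continuously on $u$. Its integral of $\ip11$ is $1$ for $u>0$ and $2$ for $u=0$. So $\ip11$ does not belong to $\Cst(H)$, condition (I) fails, and there is no correspondence. For non-Hausdorff groupoids, properness in~\cite{Hol} must therefore be read in a stronger sense than Bourbaki's, such as that of Remark~\ref{rem:proper}.
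\end{example}

\end{document}
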